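\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\term}{\textbf}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\bar}{\overline}

\begin{document}
\title{A short proof of a strong version of Tennenbaum's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lutz and Walsh constructed a consistent c.e.\ theory which has no computable model and cannot acquire one by passing to a definitionally equivalent theory. We give a short, elementary proof that such a theory exists. Our example describes a free action of a group with three generators.
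\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Tennenbaum~\cite{Ten}, the only computable model of $\PA$ is the standard one. It follows that a consistent c.e.\ theory, such as $\PA + \lnot\Con(\PA)$, may have no computable model at all.

Pakhomov~\cite{Pak} discovered that such examples can be undone by a change of language. Informally, two theories are \term{definitionally equivalent} if each arises from the other by a new choice of primitive notions. Pakhomov proved that every consistent c.e.\ extension of $\PA$ is definitionally equivalent to a theory that does have a computable model (see Maia~\cite{Mai} for a recent extension of his method). He asked whether all consistent c.e.\ theories can be rescued in this way. Lutz and Walsh~\cite{LW} showed that they cannot.

\begin{theorem}[Lutz--Walsh]
\label{thm:main}
Some consistent c.e.\ theory $T$ has the following property: if $T'$ is definitionally equivalent to $T$, then no model of $T'$ is computable.
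\end{theorem}

We give a new proof of this theorem, using a different theory $T$. Our theory is universal and has a finite language, and we place no restriction on the language of $T'$. The only outside fact we need is the existence of two computably inseparable c.e.\ sets.

We keep the overall plan of Lutz and Walsh, which is to choose a theory whose definable sets are so simple that no change of language can hide much information. Their theory describes a successor function together with a coloring. They use Laskowski's quantifier elimination for mutually algebraic structures~\cite{Las} to enumerate finitely many candidates for the successor of a point. Since they cannot tell when this enumeration has finished, they are led to a series of guessing algorithms, and to a tree whose paths cannot be guessed.

We avoid these steps by making all points look alike. Our theory describes a free group action, and the noncomputable information is stored in the word problem of the group. In a free action, a finite set which is defined from a single point has the same size whichever point is used. So we can hard-code that size, and we always know when to stop searching. This lets us prove directly that if a definable relation is computable, then so is its projection. The theorem follows by induction on formulas.

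Apart from~\cite{LW}, the closest earlier work concerns trivial strongly minimal structures, of which infinite free actions are examples. Goncharov, Harizanov, Laskowski, Lempp and McCoy~\cite{GHLLM} proved that the elementary diagram of such a structure is model complete. Andrews and Medvedev~\cite[Section~2]{AM} deduced that each definable relation is computable from the atomic diagram, and applied this to changes of language. They also compute neighborhoods by counting neighbors. The fact about definable relations that we reach in Section~\ref{sec:proof} is a special case of their result, but we prove it from scratch. Groups with unsolvable word problem were used to build strongly minimal theories by Herwig, Lempp and Ziegler~\cite{HLZ}, and inseparable sets were used to control the word problem in all quotients of a group by Miller~\cite{Mil}. Our contribution is the use of free actions for Pakhomov's question, together with the direct proof of Proposition~\ref{prop:projection}.

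\section{Preliminaries on definitional equivalence and free actions}

Throughout, ``definable'' means definable without parameters. A structure is \term{computable} if its domain is $\N$ and each of its functions and relations is computable. We will not need them to be uniformly computable.

\subsection{Definitional equivalence}

\begin{definition}
Let $T$ be an $\Lang$-theory. A theory $U \supseteq T$, in a language containing $\Lang$, is a \term{definitional extension} of $T$ if it is conservative over $T$ and, provably in $U$, each new symbol is defined by an $\Lang$-formula. (For a function or constant symbol, the formula defines its graph.) Two theories, with their languages made disjoint, are \term{definitionally equivalent} if they have a common definitional extension.
\end{definition}

We use this definition only through the following standard fact.

\begin{lemma}
\label{lemma:de}
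If $T$ and $T'$ are definitionally equivalent and $M'$ is a model of $T'$, then there is a model $M$ of $T$ with the same domain and the same definable relations as $M'$.
\end{lemma}

\begin{proof}
Let $\Lang$ and $\Lang'$ be the two languages and let $U$ be a common definitional extension. Expand $M'$ by interpreting each new symbol of $U$ according to its $\Lang'$-definition. By conservativity, the definitions of function and constant symbols do define functions and elements. Given these definitions, each axiom of $U$ is equivalent to an $\Lang'$-sentence provable in $U$, and hence in $T'$. So the expansion is a model of $U$. Let $M$ be its $\Lang$-reduct. Every symbol of $U$ is definable both in $M$ and in $M'$, so these have the same definable relations.
\end{proof}

\subsection{Free actions}
\label{sec:free}

An action of a group $G$ on a set $M$ is \term{free} if no element of $G$ other than the identity has a fixed point. We regard $M$ as a structure with one unary function for each $g \in G$. For $F \subseteq G$ and $\bar{a} \in M^n$, write $F\bar{a} = \{g a_i \mid g \in F,\ 1 \leq i \leq n\}$. For $R \subseteq M^{n+1}$, the \term{fiber} of $R$ over $\bar{a}$ is $R_{\bar{a}} = \{b \mid (\bar{a}, b) \in R\}$.

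\begin{lemma}
\label{lemma:free}
Suppose that $G$ acts freely on an infinite set $M$.
\begin{enumerate}
    \item \textbf{Homogeneity.} The only definable subsets of $M$ are $\varnothing$ and $M$.
    \item \textbf{Locality.} For each definable $R \subseteq M^{n+1}$ there is a finite $F \subseteq G$ such that for all $\bar{a} \in M^n$, either $R_{\bar{a}} \subseteq F\bar{a}$ or $M \setminus R_{\bar{a}} \subseteq F\bar{a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that every formula is equivalent in $M$ to a Boolean combination of equations $x = gz$ with $x$ and $z$ distinct variables (allowing the trivial combinations ``true'' and ``false''). This holds for atomic formulas, since by freeness an equation in one variable is always true or always false. So it suffices to eliminate $\exists y$ from a conjunction of such equations and their negations. Write each equation involving $y$ in the form $y = gx_i$. If one of these is a conjunct, substitute $gx_i$ for $y$. Otherwise, the conjuncts involving $y$ exclude only finitely many values of $y$, and can be deleted because $M$ is infinite.

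Part (1) follows, as no such equation has only one variable. For (2), define $R(\bar{x}, y)$ by a Boolean combination as above, and let $F$ consist of the $g$ appearing in equations $y = gx_i$. If $b \notin F\bar{a}$ then all these equations fail at $(\bar{a}, b)$. Hence $R(\bar{a}, b)$ has the same truth value for all such $b$.
\end{proof}

\section{The counterexample}
\label{sec:counterexample}

Fix disjoint c.e.\ sets $A, B \subseteq \N$ such that no computable set contains $A$ and is disjoint from $B$. For example, take $A = \{e \mid \varphi_e(e) = 0\}$ and $B = \{e \mid \varphi_e(e) = 1\}$.

\medskip\noindent\textbf{The language.}
The language $\Lang$ has six unary function symbols, $s, t, u, s^{-1}, t^{-1}, u^{-1}$. Each word $w$ in these symbols gives a term $w(x)$. For $n \in \N$, let $w_n$ be the commutator of the words $s^n t s^{-n}$ and $u$.

\medskip\noindent\textbf{The theory.}
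The axioms of $T$ are as follows.
\begin{enumerate}
    \item The functions $s^{-1}, t^{-1}, u^{-1}$ are two-sided inverses of $s, t, u$, respectively.
    \item $\forall x\, \forall y\, (w(x) = x \to w(y) = y)$, for each word $w$.
    \item $\forall x\, (w_n(x) \neq x)$ for each $n \in A$, and $\forall x\, (w_n(x) = x)$ for each $n \in B$.
\end{enumerate}
This set of axioms is c.e.

\begin{lemma}
\label{lemma:consistent}
$T$ is consistent.
\end{lemma}

\begin{proof}
Consider the following permutations of $\Z \times \{0,1,2\}$. Let $s$ be the shift $(j,i) \mapsto (j+1,i)$, let $t$ swap $(0,0)$ with $(0,1)$, and let $u$ swap $(j,1)$ with $(j,2)$ for every $j \in A$. Then $s^n t s^{-n}$ is the transposition of $(n,0)$ and $(n,1)$, which commutes with $u$ exactly when $n \notin A$. So in the group generated by $s,t,u$, we have $w_n \neq 1$ exactly when $n \in A$. This group, acting on itself by left multiplication, is a model of $T$.
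\end{proof}

\noindent\textbf{Models of $T$.}
Let $M$ be a model of $T$. By axiom (1), the functions $s,t,u$ generate a group $G$ of permutations of $M$, and by axiom (2), this group acts freely. Each element of $G$ is given by a term, so the definable relations of $M$ are those of the action in the sense of Section~\ref{sec:free}.

By axiom (3), for any $a \in M$ the set
\[
    X = \{n \in \N \mid w_n(a) \neq a\}
\]
contains $A$ and is disjoint from $B$, so it is not computable. Therefore \emph{$T$ has no computable model}. It has no finite model either, since $X$ would be periodic if $s$ had finite order.

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Proof strategy}

Let $M'$ be a computable model of a theory definitionally equivalent to $T$. We will show that every definable relation of $M'$ is computable, which gives a computable model of $T$. The only issue is to decide $\exists y\, R(\bar{a}, y)$ when $R$ is definable and computable.

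Suppose first that $R$ is binary and has finite fibers. By homogeneity all fibers have the same size, so we can list any fiber by searching until we have found that many elements. For longer tuples $\bar{a}$, the size of $R_{\bar{a}}$ can vary. We get around this by fixing the \emph{witness} $b$, which is a single point, and computing a canonical finite set that meets every tuple $\bar{a}$ for which $b$ is a witness. This produces a binary relation, to which the first argument applies.

\subsection{The blocking algorithm}

Say that $K \subseteq \N$ \term{blocks} a set $Y \subseteq \N^n$ if every tuple in $Y$ has a coordinate in $K$. The next proof is the usual bounded search tree for the hitting set problem (see~\cite{DF}), run on an infinite input.

\begin{lemma}
\label{lemma:block}
Suppose that $Y \subseteq \N^n$ is blocked by a finite set, and let $k$ be the least size of such a set. Then the number $c$ of blocking sets of size $k$ is finite. Moreover, there is an algorithm which, given $k$, $c$ and an enumeration of $Y$, lists these sets and halts.
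\end{lemma}

\begin{proof}
For $i = 0, \ldots, k$ we compute a finite family $\K_i$ of $i$-element sets such that every blocking set contains a member of $\K_i$. Start with $\K_0 = \{\varnothing\}$. If $i < k$ then no $K \in \K_i$ blocks $Y$, so for each such $K$ we can find a tuple $\bar{a} \in Y$ with no coordinate in $K$. Put $K \cup \{a_1\}, \ldots, K \cup \{a_n\}$ into $\K_{i+1}$. Any blocking set containing $K$ contains one of these, as required.

Every blocking set of size $k$ belongs to $\K_k$, so $c$ is finite. Now enumerate $Y$, and discard a member of $\K_k$ whenever a tuple appears with no coordinate in it. The sets eventually discarded are exactly those which do not block $Y$. Halt when $c$ sets remain.
\end{proof}

\subsection{The projection algorithm}

In the following proposition, the action itself is not assumed to be computable.

\begin{proposition}
\label{prop:projection}
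Suppose that a group $G$ acts freely on $\N$. If $R \subseteq \N^{n+1}$ is computable and is definable in this action, then $\{\bar{a} \in \N^n \mid R_{\bar{a}} \neq \varnothing\}$ is computable.
\end{proposition}

\begin{proof}
We may assume that $n \geq 1$. The numbers $m$, $k$, $c$ and $d$ below depend only on $R$ and the action, and are hard-coded into the algorithm.

\medskip\noindent\textit{Step 1: discarding the infinite fibers.}
Let $F$ be the finite set given by locality for $R$, and let $m = n|F|$. Each fiber of $R$ either has at most $m$ elements or omits at most $m$ elements. So we can decide whether $R_{\bar{a}}$ is finite: it is finite if and only if it contains at most $m$ of the numbers $0, 1, \ldots, 2m$. Hence the relation
\[
    D = \{(\bar{a}, b) \in R \mid R_{\bar{a}} \text{ has at most $m$ elements}\}
\]
is computable as well as definable. Since $R_{\bar{a}}$ is nonempty if and only if it is infinite or $D_{\bar{a}}$ is nonempty, it suffices to decide whether $D_{\bar{a}}$ is nonempty.

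\medskip\noindent\textit{Step 2: from a witness to a blocking set.}
For $b \in \N$, let $Y_b = \{\bar{a} \mid (\bar{a}, b) \in D\}$. If $\bar{a} \in Y_b$ then $R_{\bar{a}}$ is finite, so $b \in F\bar{a}$. Thus the finite set $F^{-1}b$ blocks $Y_b$. Let $k$ be the least size of a set blocking $Y_b$, and let $c \geq 1$ be the number of blocking sets of that size, which is finite by Lemma~\ref{lemma:block}. For any fixed pair of values of $k$ and $c$, the set of $b$ yielding those values is definable. By homogeneity, $k$ and $c$ do not depend on $b$.

Let $C(b)$ be the union of the $c$ sets of size $k$ that block $Y_b$. Then $C(b)$ is finite and blocks $Y_b$. The relation $a \in C(b)$ is definable, because $k$ is fixed, and it is computable by Lemma~\ref{lemma:block}.

\medskip\noindent\textit{Step 3: from a coordinate to its possible witnesses.}
For $a \in \N$, let $W(a) = \{b \mid a \in C(b)\}$. The definable relation $\{(b, a) \mid a \in C(b)\}$ has finite fibers, so locality gives a finite $E \subseteq G$ with $C(b) \subseteq Eb$ for all $b$. Hence $W(a) \subseteq E^{-1}a$ is finite. By homogeneity, its size $d$ does not depend on $a$. We can therefore compute $W(a)$ by testing $b = 0, 1, 2, \ldots$ until $d$ elements have been found.

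Finally, if $b \in D_{\bar{a}}$ then $\bar{a} \in Y_b$, so some $a_i$ lies in $C(b)$, and so $b \in W(a_i)$. That is,
\[
    D_{\bar{a}} \subseteq W(a_1) \cup \cdots \cup W(a_n).
\]
To decide whether $D_{\bar{a}}$ is nonempty, compute the finite set on the right and test each of its elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The theory $T$ of Section~\ref{sec:counterexample} is c.e., and it is consistent by Lemma~\ref{lemma:consistent}. Suppose that $T'$ is definitionally equivalent to $T$ and has a computable model $M'$. Let $M$ be the model of $T$ given by Lemma~\ref{lemma:de}. Then $M$ is a free action on $\N$ with the same definable relations as $M'$.

We claim that every formula in the language of $M'$ defines a computable relation. This is true of atomic formulas because $M'$ is computable. It is clearly preserved by Boolean connectives, and it is preserved by existential quantification by Proposition~\ref{prop:projection}. This proves the claim.

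In particular, the six functions of $M$ have computable graphs, and hence are computable. So $M$ is a computable model of $T$, and we saw in Section~\ref{sec:counterexample} that there is no such model.
\end{proof}

\begin{remark}
The proof relativizes. If $T'$ is definitionally equivalent to $T$, then any oracle which computes a model of $T'$ also computes a set separating $A$ from $B$.
\end{remark}

\section{Questions}

\subsection{Bi-interpretability}

Lutz and Walsh ask whether Theorem~\ref{thm:main} remains true for bi-interpretability in place of definitional equivalence. Our proof does not settle this. An interpreted structure may have pairs as its elements, and then homogeneity and locality can both fail.

\subsection{Finite axiomatizability}

Miller~\cite{Mil} constructed a nontrivial finitely presented group all of whose nontrivial quotients have unsolvable word problem. Using its generators in place of $s,t,u$, one can replace the scheme (3) by the finitely many defining relations, together with a sentence saying that some generator acts nontrivially. The scheme (2) is still infinite, however, and we do not know the answer to the following.

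\begin{question}
Can the theory in Theorem~\ref{thm:main} be taken to be finitely axiomatizable?
\end{question}

\end{document}
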